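\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\Ex}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\bary}{bar}

\begin{document}

\title[Fixed points on $\CAT$ cube complexes]{A short proof that random
groups have fixed points on $\CAT$ cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Fujiwara and Toyoda that a random
group of the graph model fixes a point whenever it acts by isometries,
simplicial or not, on a complete $\CAT$ cube complex.
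The proof uses neither tangent cones nor gradient flows.
\end{abstract}

\maketitle

\section{Introduction}\label{intro-sec}

In \cite{G}, Gromov attached a random group to a finite graph, and found
that expansion of the graph forces isometric actions of the group to have
fixed points. A detailed proof for actions on Hilbert spaces is due to
Silberman \cite{S}. We begin with the model.

\begin{definition}[graph model]
Let $S=\{s_1^{\pm1},\dots,s_k^{\pm1}\}$ be an alphabet of $2k$ letters and
$G=(V,E)$ a finite connected graph. Give each edge a direction and a label,
the labels being independent and uniformly distributed in $S$. An edge
traversed backwards reads the inverse of its label, so every path reads a
word. The \emph{random group} $\Gamma(G)$ has generators $s_1,\dots,s_k$,
and its relators are the words read by closed paths.
\end{definition}

\begin{definition}[expanders]
The \emph{spectral gap} $\lambda_1(G)$ is the largest $\lambda$ such that
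\begin{equation}\label{gap}
\lambda\sum_{v\in V}\deg(v)\,\|\phi(v)-\overline\phi\|^2
\le\sum_{\{u,v\}\in E}\|\phi(u)-\phi(v)\|^2
\end{equation}
for all $\phi:V\to\mathbb R$, where
$\overline\phi=\sum_v\frac{\deg(v)}{2|E|}\phi(v)$. Summing over coordinates
extends \eqref{gap} to maps into a Hilbert space. Graphs $G_n=(V_n,E_n)$ of
bounded degree form a \emph{sequence of expanders} if $|V_n|\to\infty$ and
$\inf_n\lambda_1(G_n)>0$.
\end{definition}

Izeki, Kondo and Nayatani \cite{IKN} extended Silberman's theorem to
complete $\CAT$ spaces whose Izeki--Nayatani invariant $\delta$
(Definition \ref{delta-def}) is bounded away from $1$. Naor and Silberman
\cite{NS} extended it to uniformly convex spaces which satisfy a Poincar\'e
inequality. Fujiwara and Toyoda then brought cube complexes into the scope
of \cite{IKN} by the following estimate.

\begin{theorem}[{Fujiwara--Toyoda \cite[Theorem 1.4]{FT}}]\label{half}
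Every complete $\CAT$ cube complex $X$ satisfies $\delta(X)\le 1/2$.
\end{theorem}

Their main theorem \cite[Theorem 1.5]{FT} says that, for a sequence of
expanders with degrees at least $2$ and large girth, $\Gamma(G_n)$ has the
fixed point property for these complexes with probability exponentially
close to $1$. We prove it in the following form.

\begin{theorem}\label{main}
Given $k\ge1$ and $\lambda>0$, put
$$
N=\left\lfloor\frac{32}{\lambda}\right\rfloor+1,\qquad
a=2(2k)^N,\qquad b=\frac{2}{9N^2(2k)^{2N}}.
$$
Let $G=(V,E)$ be a finite connected graph with all degrees at least $2$,
with $\lambda_1(G)\ge\lambda$, and with girth greater than $N$. Then, with
probability at least $1-a\exp(-b|V|)$, every isometric action of
$\Gamma(G)$ on a complete $\CAT$ cube complex has a common fixed point.
\end{theorem}

As in \cite{FT}, the action need not preserve the cubes, and the complex may
be infinite dimensional and not locally compact. The bound on the girth
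depends only on $\lambda$, and no upper bound on the degrees is needed.

The proof in \cite{FT} reduces $\delta$ to tangent cones, estimates their
radial distortion by unfolding orthants, and converts distortion into a
bound on $\delta$ by a lemma of \cite{IKN}. It then quotes the main theorem
of \cite{IKN}. That theorem in turn rests on energy estimates in tangent
cones, on the Jost--Mayer gradient flow, and on a comparison of the random
walks on $G$ and on the free group which uses the central limit theorem.

We use none of these results. To prove Theorem \ref{half}, we shrink a
finite configuration until it lies in the cubes around its barycenter, and
there we join two points through a coordinatewise median. In place of the
random walk on $G$ we iterate one permutation of the directed edges. The
fixed point is obtained by repeatedly moving a point to the barycenter of
itself and its neighbors in the orbit. What we quote is the convexity of a
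$\CAT$ metric, the variance inequality, the hyperplane coordinates of a cube
complex, and McDiarmid's inequality.

The overall plan, from a Poincar\'e inequality to slow growth of
displacement to a fixed point, is Gromov's, as developed in
\cite{S,IKN,NS}. Comparing a cube complex locally with a Hilbert space, with
distortion $\sqrt2$, is the idea of \cite{FT}, and our shrinking is a finite
version of the passage to the tangent cone in \cite{IN}. Applying a
concentration inequality to the labels goes back to \cite{S}. Iterated
barycenters are the discrete heat flow of \cite{St1}, and the telescoping
inequality \eqref{telescope} is an instance of the nonlinear martingale
inequality of Mendel and Naor \cite[\S2]{MN}. Barycenters also produce the
fixed point in \cite{NS}. There one averages over many steps at once, and
this calls for a comparison of consecutive convolution powers on a tree,
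which averaging one step at a time avoids.

Section \ref{delta-sec} collects what we need on barycenters and $\delta$.
Theorem \ref{half} is proved in Section \ref{star-sec}, and Theorem
\ref{main} in Section \ref{fixed-sec}.

\section{Relation between variance and $\delta$}\label{delta-sec}

Let $(Y,d)$ be a complete $\CAT$ space; see \cite{BH} for background. By a
\emph{random point} we mean a random variable $p$ with finitely many values
in $Y$. The function $z\mapsto\Ex\,d(p,z)^2$ attains its minimum $\Var(p)$
at a unique point, the \emph{barycenter} $\bary(p)$, and the \emph{variance
inequality}
\begin{equation}\label{variance}
\Ex\,d(p,z)^2\ge\Var(p)+d(\bary(p),z)^2
\end{equation}
holds for all $z\in Y$ (\cite[Propositions 4.3 and 4.4]{St2}). In
particular, if $q$ is an independent copy of $p$, then
\begin{equation}\label{pairs}
\Ex\,d(p,q)^2\ge2\Var(p).
\end{equation}
In a Hilbert space, $\bary(p)=\Ex\,p$ and \eqref{pairs} is an equality.

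\begin{definition}[\cite{IN}]\label{delta-def}
Let $p$ be a random point with barycenter $o$. Call a map $\phi$ from the
set of values of $p$ to a Hilbert space \emph{admissible} if it is
$1$-Lipschitz and $\|\phi(x)\|=d(o,x)$ for every value $x$. The
\emph{Izeki--Nayatani invariant} of $Y$ is
$$
\delta(Y)=\sup_p\,\inf_\phi\frac{\|\Ex\,\phi(p)\|^2}{\Ex\,\|\phi(p)\|^2},
$$
where $p$ is nonconstant and $\phi$ is admissible for $p$.
\end{definition}

An admissible map has $\Ex\,\|\phi(p)\|^2=\Var(p)$, and therefore
\begin{equation}\label{delta-var}
\frac{\|\Ex\,\phi(p)\|^2}{\Ex\,\|\phi(p)\|^2}
=1-\frac{\Var(\phi(p))}{\Var(p)}.
\end{equation}

Given $o\in Y$ and $0<t\le1$, write $x_t$ for the point of the geodesic
$[o,x]$ at distance $t\,d(o,x)$ from $o$. The convexity of the metric
(\cite[II.2.2]{BH}) gives
\begin{equation}\label{convex}
d(x_t,y_t)\le t\,d(x,y).
\end{equation}
Shrinking may bring points much closer together than this. However, if $o$
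is the barycenter, the variance scales exactly.

\begin{lemma}\label{shrink}
If $o=\bary(p)$, then $\Var(p_t)=t^2\Var(p)$.
\end{lemma}

\begin{proof}
Put $\sigma=\Var(p)^{1/2}$. For $z\in Y$ we have
$d(p,z)\le(1-t)\,d(p,o)+d(p_t,z)$. Taking $L^2$ norms,
$$
\sigma\le\|d(p,z)\|_{L^2}\le(1-t)\sigma+\|d(p_t,z)\|_{L^2}.
$$
Thus $\|d(p_t,z)\|_{L^2}\ge t\sigma$, and equality holds at $z=o$.
\end{proof}

\section{Embeddings of stars of cube complexes}\label{star-sec}

In this section $X$ is a complete $\CAT$ cube complex, built from Euclidean
unit cubes, and $d$ is its path metric.

We recall the standard coordinates on $X$. Let $W$ be the set of
hyperplanes, and fix a base vertex. Send each vertex to the indicator
function of the finite set of hyperplanes which separate it from the base
vertex, and extend affinely over the cubes. The resulting map
$X\to\ell^2(W)$ is injective. It takes each cube isometrically onto a box
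$\prod_{h\in W}I_h$, where each $I_h$ is $\{0\}$, $\{1\}$ or $[0,1]$, and all
but finitely many are $\{0\}$. (See \cite[\S4]{Sa} and \cite{NR,Wr}, and the
appendices of \cite{L} for the foundations in infinite dimension.)

We regard $X$ as a subset of $\ell^2(W)$, and write $x_h$ for the coordinate
of $x$ at $h\in W$. Since $d$ is the path metric,
\begin{equation}\label{lip}
\|x-y\|\le d(x,y),\quad\text{with equality if $x,y$ lie in one cube.}
\end{equation}
The \emph{star} $\St(o)$ of a point $o\in X$, which need not be a vertex, is
the union of the cubes containing $o$.

\begin{lemma}[star lemma]\label{star}
The star $\St(o)$ contains a ball around $o$, and
$$
d(x,y)\le\sqrt2\,\|x-y\|\qquad\text{for all }x,y\in\St(o).
$$
\end{lemma}

\begin{proof}
The numbers $1$, $o_h$ and $1-o_h$ $(h\in W)$ form a finite set. Let
$\varepsilon$ be its least positive element. If $d(o,x)<\varepsilon$, then by
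\eqref{lip} we have $o_h=x_h$ whenever $x_h\in\{0,1\}$. So any cube
containing $x$ contains $o$.

Now let $P\ni o,x$ and $Q\ni o,y$ be cubes. Define $m\in\ell^2(W)$ by
letting $m_h$ be the median of the three numbers $o_h,x_h,y_h$. Each $m_h$
lies between $o_h$ and $x_h$, so $m\in P$. Likewise $m\in Q$. Each $m_h$
also lies between $x_h$ and $y_h$, so $\langle x-m,m-y\rangle\ge0$. Hence
\begin{align*}
d(x,y)^2&\le(\|x-m\|+\|m-y\|)^2\\
&\le2\|x-m\|^2+2\|m-y\|^2\le2\|x-y\|^2.\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{flatten}
Every random point $p$ of $X$ has an admissible map $\phi$ with
$\Var(p)\le2\Var(\phi(p))$.
\end{proposition}

\begin{proof}
Let $o=\bary(p)$. By Lemma \ref{star} we can choose $t>0$ so small that
$x_t\in\St(o)$ for each of the finitely many values $x$ of $p$. Put
$$
\phi(x)=(x_t-o)/t\in\ell^2(W).
$$
This map is admissible by \eqref{lip} and \eqref{convex}. Let $q$ be an
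independent copy of $p$. By Lemma \ref{shrink}, \eqref{pairs} and Lemma
\ref{star}, in this order,
\begin{align*}
2t^2\Var(p)=2\Var(p_t)&\le\Ex\,d(p_t,q_t)^2\\
&\le2\,\Ex\,\|p_t-q_t\|^2=4t^2\Var(\phi(p)).\qedhere
\end{align*}
\end{proof}

In view of \eqref{delta-var}, this proves Theorem \ref{half}. It also gives
the Poincar\'e inequality that we need.

\begin{corollary}\label{poincare}
Suppose that $\lambda_1(G)\ge\lambda>0$, and let $(u,v)$ be uniformly
distributed over the $2|E|$ directed edges of $G$. Then every map $f:V\to X$
satisfies
$$
\Var(f(u))\le\frac1\lambda\,\Ex\,d(f(u),f(v))^2.
$$
\end{corollary}

\begin{proof}
Take $\phi$ from Proposition \ref{flatten} for $p=f(u)$, and put
$\psi=\phi\circ f$. The distribution of $u$ is $\deg/2|E|$, so \eqref{gap}
reads $2\lambda\Var(\psi(u))\le\Ex\,\|\psi(u)-\psi(v)\|^2$. The left side is
at least $\lambda\Var(f(u))$, and $\phi$ is $1$-Lipschitz.
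\end{proof}

\section{Iterated barycenters and fixed points of random groups}
\label{fixed-sec}

Suppose that a group generated by the letters of $S$ acts isometrically on a
complete $\CAT$ space $Y$. For $y\in Y$ put
$$
D_m(y)=\frac1{|S|^m}\sum_{w\in S^m}d(y,wy)^2,
$$
the sum being over all words of length $m$, reduced or not. The next lemma
is a weak form of Gromov's criterion (\cite{G}, \cite[\S2]{IKN}), which is
enough for our purpose.

\begin{lemma}\label{descent}
Let $N>4C>0$. If $D_m(y)\le CD_1(y)$ for all $y\in Y$ and $1\le m\le N$,
then the action has a common fixed point.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma_1,\gamma_2,\dots$ be independent group elements, each of
which is the identity with probability $1/2$ and otherwise a uniformly
random letter $s\in S$. Define $T:Y\to Y$ by $Ty=\bary(\gamma y)$. By the
triangle inequality,
$$
\Var(\gamma y)=\tfrac12\,\Ex\left[d(y,Ty)^2+d(sy,Ty)^2\right]
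\ge\tfrac14D_1(y).
$$
So \eqref{variance}, with $z=g^{-1}x$, shows that for all $x,y\in Y$ and
every group element $g$,
$$
\Ex\,d(x,g\gamma y)^2\ge d(x,gTy)^2+\tfrac14D_1(y).
$$
Use this to remove $\gamma_m,\gamma_{m-1},\dots,\gamma_1$ in turn from
$d(x,\gamma_1\cdots\gamma_my)^2$, each time conditioning on the remaining
factors. With $x=y$ we get
\begin{equation}\label{telescope}
\Ex\,d(y,\gamma_1\cdots\gamma_my)^2\ge
d(y,T^my)^2+\frac14\sum_{j=0}^{m-1}D_1(T^jy).
\end{equation}
The left side is a convex combination of $0,D_1(y),\dots,D_m(y)$, so it is
at most $CD_1(y)$ for $m\le N$.

Put $\theta=4C/N<1$. Taking $m=N$ in \eqref{telescope}, we find $j<N$ such
that $y'=T^jy$ satisfies the first of the inequalities
$$
D_1(y')\le\theta D_1(y),\qquad d(y,y')^2\le CD_1(y).
$$
Taking $m=j$ gives the second. Iterating $y\mapsto y'$ produces a sequence
along which $D_1$ and the step lengths are bounded by convergent geometric
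series. The sequence is Cauchy, and by continuity $D_1$ vanishes at its
limit. This point is fixed by every generator.
\end{proof}

Now let $G,N,a,b$ be as in Theorem \ref{main}. Choose a cyclic order on the
edges at each vertex. If a directed edge $e$ arrives at $v$, let $\tau e$ be
the next edge in the cyclic order at $v$, directed away from $v$. Then $\tau$
is a permutation of the directed edges. Since all degrees are at least $2$,
the path $e,\tau e,\tau^2e,\dots$ never backtracks. Since the girth exceeds
$N$, its first $N$ edges are distinct as undirected edges. Let
$w_m(e)\in S^m$ be the word read by its first $m$ edges.

We use McDiarmid's inequality \cite[Lemma 1.2]{McD}: if $F$ is a function of
$M$ independent random variables, and altering any one of them changes $F$
by at most $c$, then
$$
\mathbb P(|F-\Ex F|\ge r)\le2\exp\left(-2r^2/(Mc^2)\right)\qquad(r>0).
$$

\begin{lemma}\label{words}
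With probability at least $1-a\exp(-b|V|)$, the following holds for all
$1\le m\le N$ and $w\in S^m$: the proportion of directed edges $e$ with
$w_m(e)=w$ lies between $\frac23|S|^{-m}$ and $\frac43|S|^{-m}$.
\end{lemma}

\begin{proof}
It suffices to treat $m=N$, since the other cases follow by summing over
the extensions of $w$. Fix $w\in S^N$ and let $F$ be the proportion in
question. Each $w_N(e)$ is read from $N$ distinct edges, so
$\Ex F=|S|^{-N}$. As $\tau$ is a permutation, a given label occurs in at
most $2N$ of the $2|E|$ words $w_N(e)$, so altering it changes $F$ by at
most $N/|E|$. Hence
$$
\mathbb P\left(|F-\Ex F|\ge\tfrac13|S|^{-N}\right)\le2\exp(-b|E|).
$$
There are $(2k)^N$ choices of $w$, and $|E|\ge|V|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a labeling which satisfies the conclusion of Lemma \ref{words}. Let
$\Gamma(G)$ act isometrically on a complete $\CAT$ cube complex $X$, and let
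$y\in X$. Choose a base vertex of $G$, and define $f:V\to X$ by $f(v)=g_vy$,
where $g_v\in\Gamma(G)$ is read by a path from the base vertex to $v$. The
choice of path does not matter, because closed paths read relators.

Let $e$ be a uniformly random directed edge, and $v_m$ the initial vertex of
$\tau^me$. Then $e=(v_0,v_1)$, and $g_{v_m}=g_{v_0}w_m(e)$ gives
$$
d(f(v_0),f(v_m))=d(y,w_m(e)y).
$$
Since $\tau$ is a permutation, $v_m$ has the same distribution as $v_0$. Put
$o=\bary(f(v_0))$. For $1\le m\le N$, we apply Lemma \ref{words}, the
triangle inequality, Corollary \ref{poincare}, and Lemma \ref{words} again:
\begin{align*}
\tfrac23D_m(y)&\le\Ex\,d(f(v_0),f(v_m))^2\\
&\le2\,\Ex\,d(f(v_0),o)^2+2\,\Ex\,d(f(v_m),o)^2=4\Var(f(v_0))\\
&\le\frac4\lambda\,\Ex\,d(f(v_0),f(v_1))^2
\le\frac4\lambda\cdot\frac43\,D_1(y).
\end{align*}
Thus $D_m(y)\le(8/\lambda)D_1(y)$ for every $y$. As $N>32/\lambda$, Lemma
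\ref{descent} provides a common fixed point.
\end{proof}

\begin{remark}
The cubical structure entered this section only through Corollary
\ref{poincare}. By \eqref{delta-var}, that corollary holds in any complete
$\CAT$ space with $\delta\le c<1$, with $1/\lambda$ replaced by
$1/(2(1-c)\lambda)$. So the same argument, with $N>16/((1-c)\lambda)$,
reproves the fixed point theorem of \cite{IKN} which is quoted as
\cite[Theorem 2.2]{FT}.
\end{remark}

\begin{thebibliography}{McD}

\bibitem[BH]{BH}
M. R. Bridson and A. Haefliger,
\emph{Metric spaces of non-positive curvature},
Grundlehren Math. Wiss. 319, Springer, 1999.

\bibitem[FT]{FT}
K. Fujiwara and T. Toyoda,
\emph{Random groups have fixed points on $\CAT$ cube complexes},
arXiv:1012.4147.

\bibitem[G]{G}
M. Gromov,
\emph{Random walk in random groups},
Geom. Funct. Anal. 13 (2003), 73--146.

\bibitem[IKN]{IKN}
H. Izeki, T. Kondo and S. Nayatani,
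\emph{$N$-step energy of maps and fixed-point property of random groups},
Groups Geom. Dyn. 6 (2012), 701--736; arXiv:1210.5829.

\bibitem[IN]{IN}
H. Izeki and S. Nayatani,
\emph{Combinatorial harmonic maps and discrete-group actions on Hadamard
spaces}, Geom. Dedicata 114 (2005), 147--188.

\bibitem[L]{L}
I. J. Leary,
\emph{A metric Kan--Thurston theorem},
J. Topol. 6 (2013), 251--284; arXiv:1009.1540.

\bibitem[McD]{McD}
C. McDiarmid,
\emph{On the method of bounded differences},
Surveys in combinatorics, 1989, London Math. Soc. Lecture Note Ser. 141,
148--188.

\bibitem[MN]{MN}
M. Mendel and A. Naor,
\emph{Spectral calculus and Lipschitz extension for barycentric metric
spaces}, Anal. Geom. Metr. Spaces 1 (2013), 163--199; arXiv:1301.3963.

\bibitem[NS]{NS}
A. Naor and L. Silberman,
\emph{Poincar\'e inequalities, embeddings, and wild groups},
Compos. Math. 147 (2011), 1546--1572; arXiv:1005.4084.

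\bibitem[NR]{NR}
G. Niblo and L. Reeves,
\emph{Groups acting on $\CAT$ cube complexes},
Geom. Topol. 1 (1997), 1--7.

\bibitem[Sa]{Sa}
M. Sageev,
\emph{Ends of group pairs and non-positively curved cube complexes},
Proc. London Math. Soc. (3) 71 (1995), 585--617.

\bibitem[S]{S}
L. Silberman,
\emph{Addendum to ``Random walk in random groups'' by M. Gromov},
Geom. Funct. Anal. 13 (2003), 147--177.

\bibitem[St1]{St1}
K.-T. Sturm,
\emph{Nonlinear Markov operators, discrete heat flow, and harmonic maps
between singular spaces}, Potential Anal. 16 (2002), 305--340.

\bibitem[St2]{St2}
K.-T. Sturm,
\emph{Probability measures on metric spaces of nonpositive curvature},
Contemp. Math. 338, Amer. Math. Soc., 2003, 357--390.

\bibitem[Wr]{Wr}
N. Wright,
\emph{Finite asymptotic dimension for $\CAT$ cube complexes},
Geom. Topol. 16 (2012), 527--554; arXiv:1004.4172.

\end{thebibliography}

\end{document}
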